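\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\IT}{\mathrm{IT}_0}

\title[Syzygies of hyperelliptic varieties]{Embeddings and Syzygies of Hyperelliptic Varieties in Arbitrary Characteristic}
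\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Fujita's conjecture, with the sharp bounds of Lefschetz, for \'etale quotients of abelian varieties in every characteristic. We also show that the $m$-th power of an ample line bundle on such a variety has property $N_k$ once $m-k$ exceeds a constant depending only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to prove the following statement, over an algebraically closed field of any characteristic.

\begin{theorem}\label{thm:main}
Let $X=A/G$, where $A$ is an abelian variety of dimension $n\geq 1$ and $G$ is a finite group acting freely on $A$. Let $k\geq 0$.
\begin{enumerate}
\item The tensor product of $k+2$ ample line bundles on $X$ is $k$-jet ample. In particular, a product of two is globally generated and a product of three is very ample.
\item Let $L$ be an ample line bundle on $X$ and let $N$ be a line bundle with $N\equiv mL$. Then $N$ has property $N_k$ if
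\[
m\geq k+4n(n+1)|G|\qquad\text{or}\qquad m>|G|(k+2).
\]
\end{enumerate}
\end{theorem}

Over $\mathbb C$, part (1) appears in \cite{CI14} for the powers of one line bundle. The global generation criterion of that paper is extended in \cite{Cau25} to characteristics not dividing $|G|$. Theorem \ref{thm:main} removes this restriction, and so settles Fujita's conjecture for all \'etale quotients of abelian varieties.

For trivial $G$, property $N_k$ holds for $m\geq k+3$ by \cite{Par00} and \cite{Cau20}. The same bound was claimed for all $G$ in \cite{CI14}, but Caucci found a gap in the proof and posed the statement as an open problem \cite{Cau25}. Extending the results of \cite{GP99} on surfaces, he proved $N_k$ for $m\geq\max\{2n+1,2k+2\}$ when the characteristic does not divide $|G|$. The first bound in (2) lowers the coefficient of $k$ from $2$ to its optimal value $1$. Thus Caucci's problem, and Mukai's conjecture for $X$, have a positive answer up to an additive constant depending only on $n$ (Corollary \ref{cor:final}). The second bound does not depend on $n$. We do not obtain the exact bound $k+3$ for non-trivial $G$, and we obtain Mukai's exact bound $n+k+2$ only in a range of $k$.

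The key point is that an orbit of $G$ imposes independent conditions on a general translate of the pull-back of $L$. Using the Fourier--Mukai transform, we write the number of conditions as the Euler characteristic of a complex whose cohomology sheaves descend to $X$. This number is then divisible by $|G|$, so it equals $|G|$. The argument is a geometric analogue of the use of integral ranks in the zero divisor problem for group rings \cite{FS76}, \cite{Cli80}. It gives (1), and it also gives determinantal divisors on $X$ with no common point. For the first bound in (2), we show that controlled powers of their equations annihilate the cokernel of a multiplication map.

\section{Preliminaries}

A \textit{hyperelliptic variety} is a quotient $X=A/G$ as in Theorem \ref{thm:main}; we allow $X$ to be abelian. The quotient map $\pi:A\to X$ is \'etale, so $K_X\equiv 0$. We write $r_A$ for multiplication by $r$ on $A$. Recall that a numerically trivial line bundle on $A$ lies in $\Pic^0(A)$.

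A line bundle $N$ on $X$ is \textit{$k$-jet ample} if
\[
H^0(X,N)\to H^0(X,N\otimes\OO_X/\mcI_{x_0}\cdots\mcI_{x_k})
\]
is surjective for all points $x_0,\ldots,x_k\in X$, not necessarily distinct.

\begin{definition}
Let $N$ be ample and globally generated, and let $S=\operatorname{Sym}H^0(X,N)$. Let $F_\bullet$ be the minimal free resolution of $\bigoplus_{h\geq0}H^0(X,N^h)$ over $S$. Then $N$ has \textit{property $N_k$} if $F_0=S$ and $F_i$ is a sum of copies of $S(-i-1)$ for $1\leq i\leq k$. We denote by $M_N$ the kernel of the evaluation map $H^0(X,N)\otimes\OO_X\to N$.
\end{definition}

The usual cohomological criterion is valid in all characteristics; see \cite[\S 4]{Cau20} and \cite[Proposition 2.1]{Cau25}.

\begin{proposition}\label{pro:criterion}
If $H^1(X,M_N^{\otimes i}\otimes N^h)=0$ for all $1\leq i\leq k+1$ and $h\geq 1$, then $N$ has property $N_k$.
\end{proposition}

When the characteristic divides $|G|$, the sheaf $\OO_X$ is not a direct summand of $\pi_*\OO_A$. The next lemma replaces this splitting.

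\begin{lemma}\label{lem:descent}
Let $f:Y\to W$ be either an isogeny of abelian varieties or the quotient of a smooth projective variety by a free action of a finite group. Let $F$ be a coherent sheaf on $W$. If $f^*F$ has no higher cohomology, then neither does $F$.
\end{lemma}

\begin{proof}
The morphism $f$ is a torsor under a finite group scheme, so $f^*f_*\OO_Y$ is a trivial bundle. Since $\omega_{Y/W}$ is trivial, $f_*\OO_Y$ is isomorphic to its dual. Dualizing $\OO_W\to f_*\OO_Y$ gives an exact sequence of vector bundles
\[
0\to K\to f_*\OO_Y\to\OO_W\to 0
\]
with $f^*K$ trivial. Hence no sheaf $F\otimes K^{\otimes j}\otimes f_*\OO_Y$ has higher cohomology. For $i>0$ we get injections
\[
H^i(F)\hookrightarrow H^{i+1}(F\otimes K)\hookrightarrow H^{i+2}(F\otimes K^{\otimes 2})\hookrightarrow\cdots,
\]
and these groups vanish in degrees greater than $\dim W$.
\end{proof}

\subsection{Fourier--Mukai transform}
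Let $\hat A=\Pic^0(A)$ and let $\mcP$ be the Poincar\'e bundle. Let $\Phi:D^b(A)\to D^b(\hat A)$ and $\hat\Phi:D^b(\hat A)\to D^b(A)$ be the integral functors with kernel $\mcP$. The projection formula gives
\begin{equation}\label{eqn:projection}
\bfR\Gamma\bigl(A,F\otimes^{\mathbf L}\hat\Phi(F')\bigr)\cong\bfR\Gamma\bigl(\hat A,\Phi(F)\otimes^{\mathbf L}F'\bigr).
\end{equation}
We use the following results of Mukai \cite[Theorem 2.2, (3.1), (3.4) and Proposition 3.11]{Muk81}.

\begin{theorem}\label{thm:mukai}
The functor $\Phi$ is an equivalence, and $\hat\Phi\circ\Phi\cong(-1_A)^*[-n]$. Moreover:
\begin{enumerate}
\item $\Phi$ turns pull-back by a translation into tensor product with a line bundle.
\item $\Phi$ turns pull-back by an isogeny into push-forward by the dual isogeny.
\item If $H$ is ample and $\phi_H:A\to\hat A$ is the associated isogeny, then $\phi_H^*\Phi(H)$ is a sum of $h^0(H)$ copies of $H^{-1}$. Similarly, $\phi_H^*\Phi(H^{-1})[n]$ is a sum of $h^0(H)$ copies of a line bundle numerically equivalent to $H$.
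\end{enumerate}
\end{theorem}

\begin{definition}
For a coherent sheaf $F$ on $A$, put
\[
V^i(F)=\{P\in\Pic^0(A)\mid H^i(A,F\otimes P)\neq 0\}.
\]
We say that $F$ is \textit{GV} if $\operatorname{codim}V^i(F)\geq i$ for all $i>0$, and that $F$ is $\IT$ if $V^i(F)=\emptyset$ for all $i>0$.
\end{definition}

By base change, $F$ is $\IT$ if and only if $\Phi(F)$ is a vector bundle in degree $0$. Its fiber at $P$ is then $H^0(A,F\otimes P)$. Ample line bundles are $\IT$. The property is preserved by twisting with $\Pic^0(A)$ and, by Theorem \ref{thm:mukai}(2), by pull-back under isogenies.

We need a slight extension of \cite[Proposition 3.1]{PP11}, where one of the two sheaves is locally free.

\begin{lemma}\label{lem:tensor}
Let $F$ be $\IT$ and let $F'$ be GV. Assume that $\mathcal Tor_i(F,F')$ has finite support for every $i>0$. Then $F\otimes F'$ is $\IT$.
\end{lemma}

\begin{proof}
As we may twist $F$ by $\Pic^0(A)$, it is enough to show that $H^j(F\otimes F')=0$ for $j>0$. Write $F=\hat\Phi(V)[n]$, where $V=(-1_{\hat A})^*\Phi(F)$ is a vector bundle. By \eqref{eqn:projection},
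\[
\mathbb H^j(A,F\otimes^{\mathbf L}F')\cong\mathbb H^{j+n}(\hat A,V\otimes\Phi(F')).
\]
The $i$-th cohomology sheaf of $\Phi(F')$ is supported in $V^i(F')$, which has dimension at most $n-i$. So the right hand side vanishes for $j>0$. The truncation $\tau_{<0}(F\otimes^{\mathbf L}F')$ has finite support, and so its hypercohomology lies in negative degrees. Thus the left hand side is $H^j(F\otimes F')$ for $j>0$.
\end{proof}

Let $(B,\Theta)$ be a principally polarized abelian variety of dimension $n$, and let $D\equiv c\Theta$ be an effective divisor, with $c\geq1$. Then
\begin{equation}\label{eqn:mult}
\operatorname{mult}_yD\leq nc\qquad\text{for every }y\in B.
\end{equation}
Indeed, a translate of $D$ lies in $|c\Theta|$. For such divisors the bound is proved in \cite[Proposition 3.5]{EL97} in characteristic zero and in \cite{Hac15} in positive characteristic. We use it to write a vector bundle of small positive slope as a quotient of a homogeneous bundle with a short filtration.

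\begin{proposition}\label{pro:bundle}
Let $\mcL$ be an ample line bundle on $A$, let $c\geq 1$ be an integer, and put $j=n(c+1)+1$. There is a non-zero vector bundle $E$ on $A$ with the following properties.
\begin{enumerate}
\item $c_A^*E$ is a sum of copies of a line bundle numerically equivalent to $c\mcL$.
\item For every $P\in\Pic^0(A)$ there is an exact sequence of vector bundles
\[
0\to K\to U\to E\to 0
\]
such that $K\otimes\mcL$ is $\IT$, and $U$ has a filtration with $j$ graded pieces, each a sum of copies of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bundle $\mcL$ is the pull-back of a principal polarization under an isogeny \cite[\S 23]{Mum70}. Pull-back by an isogeny is surjective on $\Pic^0$ and preserves both properties. So we may assume that $\mcL$ is principal, and we identify $A$ with $\hat A$ by $\phi_{\mcL}$.

Put $H=\mcL^c$ and $E=\Phi(H)^\vee$. Since $\phi_H=c_A$, property (1) follows from Theorem \ref{thm:mukai}(3).

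For $y\in A$, consider the map of vector bundles
\[
\Phi(H)\to\Phi(H/\mcI_y^jH).
\]
It is injective on every fiber by \eqref{eqn:mult}, because $j>nc$. Denote its dual by $U\to E$, and let $K$ be the kernel of this surjection. Then $K^\vee\cong\Phi(\mcI_y^jH)[1]$. The powers of $\mcI_y$ induce a filtration of $U$ with $j$ graded pieces, each a sum of copies of $\mcP^{-1}|_{\{y\}\times\hat A}$. We choose $y$ so that this line bundle is $P$.

Let $Q\in\Pic^0(A)$. By Theorem \ref{thm:mukai}(3), $\hat\Phi(\mcL^{-1}\otimes Q^{-1})\cong\mcL'[-n]$ for a line bundle $\mcL'\equiv\mcL$. Serre duality and \eqref{eqn:projection} give
\begin{align*}
H^i(K\otimes\mcL\otimes Q)^\vee&\cong\mathbb H^{n-i+1}\bigl(\Phi(\mcI_y^jH)\otimes\mcL^{-1}\otimes Q^{-1}\bigr)\\
&\cong H^{1-i}(\mcI_y^jH\otimes\mcL').
\end{align*}
This is zero for $i\geq 2$. For $i=1$ it is zero by \eqref{eqn:mult}, because $j>n(c+1)$.
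\end{proof}

\section{Main Theorem}

Throughout this section $\pi:A\to X=A/G$ is as in Theorem \ref{thm:main} and $\gamma=|G|$. We fix an ample line bundle $L$ on $X$ and put $\mcL=\pi^*L$. We first prove the statement on orbits mentioned in the introduction.

\begin{theorem}\label{thm:orbit}
Let $x\in X$ and $Z=\pi^{-1}(x)$. For general $P\in\Pic^0(A)$, the restriction map
\[
H^0(A,\mcL\otimes P)\to H^0(Z,(\mcL\otimes P)|_Z)
\]
is surjective. Consequently $\mcI_Z\otimes\mcL$ is a GV sheaf.
\end{theorem}

\begin{proof}
Let $\mcA\subset D^b(A)$ be the full subcategory of objects whose transform is a sheaf in degree $0$. It is an abelian category, equivalent to $\operatorname{Coh}(\hat A)$. Every $g\in G$ is a group automorphism of $A$ followed by a translation. So $g^*$ restricts to an autoequivalence of $\mcA$, by Theorem \ref{thm:mukai}(1) and (2).

The sheaves $\mcL$ and $\mcL|_Z$ are $\IT$, so they belong to $\mcA$. Factor the restriction map $\rho:\mcL\to\mcL|_Z$ through its image in $\mcA$:
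\[
\mcL\twoheadrightarrow J\hookrightarrow\mcL|_Z.
\]
Let $d$ be the rank of the sheaf $\Phi(J)$. It is the rank of the map in the statement for general $P$. Since $\rho\neq 0$, $\Phi(J)$ is a non-zero subsheaf of the vector bundle $\Phi(\mcL|_Z)$, which has rank $\gamma$. Hence $1\leq d\leq\gamma$.

The sheaves $\mcL$ and $\mcL|_Z$ are $G$-linearized and $\rho$ is equivariant. Since $g^*$ preserves images in $\mcA$, there is a unique isomorphism $g^*J\to J$ compatible with the two linearizations. By uniqueness, these isomorphisms satisfy the cocycle condition. Therefore each cohomology sheaf $\mathcal H^i(J)$ is a $G$-linearized coherent sheaf on $A$. As the action is free, $\mathcal H^i(J)\cong\pi^*F_i$ for a coherent sheaf $F_i$ on $X$. By base change, and by Riemann--Roch for the \'etale map $\pi$,
\[
d=\chi(A,J)=\sum_i(-1)^i\chi(A,\pi^*F_i)=\gamma\sum_i(-1)^i\chi(X,F_i).
\]
Thus $\gamma$ divides $d$, and so $d=\gamma$.

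It follows that $V^1(\mcI_Z\otimes\mcL)$ is a proper closed subset of $\Pic^0(A)$. For $i\geq2$ the set $V^i(\mcI_Z\otimes\mcL)$ is empty, since $Z$ is finite and $\mcL$ is ample.
\end{proof}

\begin{corollary}\label{cor:divisors}
There are $P_0,\ldots,P_n\in\Pic^0(A)$ and injective maps
\[
\sigma_i:\OO_X^{\oplus\gamma}\to\pi_*(\mcL\otimes P_i)
\]
such that the divisors $D_i=\{\det\sigma_i=0\}$ satisfy $D_i\equiv\gamma L$ and $D_0\cap\cdots\cap D_n=\emptyset$.
\end{corollary}

\begin{proof}
The bundle $\pi_*(\mcL\otimes P)$ has rank $\gamma$ and pulls back to $\bigoplus_{g\in G}g^*(\mcL\otimes P)$. So its determinant is numerically equivalent to $\gamma L$.

Fix finitely many points of $X$. By Theorem \ref{thm:orbit}, for general $P$ this bundle is generated by global sections at each of them. Then $\gamma$ general sections form a basis at each of them. Hence we can choose $D_i$ inductively so that it contains no component of $D_0\cap\cdots\cap D_{i-1}$.
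\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 1 proves (1). Step 2 reduces (2) to a vanishing statement on $A$. Steps 3 and 4 establish that statement under the first and the second bound respectively.

\medskip
\noindent{\bf Step 1.} Let $L_0,\ldots,L_{k+1}$ be ample and let $x_0,\ldots,x_k\in X$. By Theorem \ref{thm:orbit}, the sheaves $\pi^*(\mcI_{x_i}\otimes L_i)$ are GV. They are locally free outside a finite set. Starting from the $\IT$ sheaf $\pi^*L_{k+1}$ and applying Lemma \ref{lem:tensor} $k+1$ times, we find that
\[
\pi^*(\mcI_{x_0}\otimes\cdots\otimes\mcI_{x_k}\otimes L_0\otimes\cdots\otimes L_{k+1})
\]
is $\IT$. The tensor product of the ideals maps onto their product, and the kernel has finite support. By Lemma \ref{lem:descent},
\[
H^1(X,\mcI_{x_0}\cdots\mcI_{x_k}\otimes L_0\otimes\cdots\otimes L_{k+1})=0.
\]
This proves (1).

\medskip
\noindent{\bf Step 2.} Let $N\equiv mL$ be as in (2). Since $m\geq 2$, the bundle $N$ is globally generated by (1). Put $M=M_N$. The following reduction is the method of fractional twists from \cite{JP20} and \cite{Cau20}.

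\begin{claim}\label{clm:reduction}
Suppose that $r$ and $u$ are positive integers such that $r_A^*\pi^*M\otimes\mcL^u$ is $\IT$ and $(k+1)u\leq mr^2$. Then $N$ has property $N_k$.
\end{claim}

\begin{proof}
For $1\leq i\leq k+1$ and $h\geq 1$ we have
\[
r_A^*\pi^*(M^{\otimes i}\otimes N^h)\cong(r_A^*\pi^*M\otimes\mcL^u)^{\otimes i}\otimes R,\qquad R\equiv(hmr^2-iu)\mcL.
\]
The line bundle $R$ is ample or lies in $\Pic^0(A)$. So the left hand side is $\IT$ by Lemma \ref{lem:tensor}. Now apply Lemma \ref{lem:descent} to $r_A$ and to $\pi$, and then Proposition \ref{pro:criterion}.
\end{proof}

\noindent{\bf Step 3.} Put $C=n(n+1)\gamma$ and suppose that $m\geq k+4C$. Let
\[
c=\lfloor m/C\rfloor-2\geq 2,\qquad j=n(c+1)+1.
\]
Since $j\leq n(c+2)$, we have
\begin{equation}\label{eqn:degree}
(n+1)j\gamma\leq C(c+2)\leq m.
\end{equation}
Let $E$ be the bundle given by Proposition \ref{pro:bundle}.

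\begin{claim}\label{clm:IT}
The bundle $\pi^*M\otimes\mcL\otimes E$ is $\IT$.
\end{claim}

\begin{proof}
Any twist of $E$ by $\Pic^0(A)$ again has the two properties in Proposition \ref{pro:bundle}. So it is enough to show that $M\otimes F$ has no higher cohomology, where $F=\pi_*(\mcL\otimes E)$.

By Proposition \ref{pro:bundle}(1) and Lemma \ref{lem:descent}, the tensor product of $F$ with a nef line bundle on $X$ has no higher cohomology. In view of the sequence defining $M$, we only have to prove the surjectivity of
\[
\mu:H^0(N)\otimes H^0(F)\to H^0(N\otimes F).
\]

Take $P_i$, $\sigma_i$ and $D_i$ as in Corollary \ref{cor:divisors}. The map $\bigoplus_{i=0}^n\OO_X(-jD_i)\to\OO_X$ is surjective, so its Koszul complex is exact. Tensor this complex with $N\otimes F$. By \eqref{eqn:degree}, every term is a sum of twists of $F$ by nef line bundles, and so has no higher cohomology. It follows that
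\begin{equation}\label{eqn:koszul}
H^0(N\otimes F)=\sum_{i=0}^nH^0\bigl(N\otimes F(-jD_i)\bigr).
\end{equation}
We will show that each summand lies in the image of $\mu$. Fix $i$ and write $P$, $\sigma$, $D$ for $P_i$, $\sigma_i$, $D_i$.

Let $0\to K\to U\to E\to 0$ be the sequence attached to $P$ by Proposition \ref{pro:bundle}(2), and put $W=\pi_*(\mcL\otimes U)$. The line bundle $N(-jD)$ is ample by \eqref{eqn:degree}. Hence $K\otimes\mcL\otimes\pi^*(N(-jD))$ is $\IT$ by Lemma \ref{lem:tensor}, and the map
\begin{equation}\label{eqn:lift}
H^0\bigl(N\otimes W(-jD)\bigr)\to H^0\bigl(N\otimes F(-jD)\bigr)
\end{equation}
is surjective.

The bundle $W$ has a filtration $0=W_0\subset\cdots\subset W_j=W$ with
\[
W_t/W_{t-1}\cong\pi_*(\mcL\otimes P)^{\oplus a_t}.
\]
In particular $H^1(W_t)=0$ for all $t$. So $\sigma^{\oplus a_t}$ lifts to a map $\OO_X^{\oplus\gamma a_t}\to W_t$; let $S_t$ be its image. Since $\sigma$ is injective, $S_t\cong\OO_X^{\oplus\gamma a_t}$ and $S_t\cap W_{t-1}=0$. Therefore the subsheaf $T_t=S_1+\cdots+S_t$ of $W_t$ is isomorphic to a trivial bundle.

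We check by induction on $t$ that $W_t(-tD)\subset T_t$. Let $\delta$ be a local equation of $D$ and let $w$ be a local section of $W_t$. By Cramer's rule, $\delta$ annihilates the cokernel of $\sigma$. Thus $\delta w\in S_t+W_{t-1}$, and so
\[
\delta^tw\in S_t+\delta^{t-1}W_{t-1}\subset T_t.
\]
Taking $t=j$, we obtain
\[
H^0\bigl(N\otimes W(-jD)\bigr)\subset H^0(N\otimes T_j)=H^0(N)\otimes H^0(T_j).
\]
So every section of $N\otimes W(-jD)$ is a sum of products of sections of $N$ and of $W$. By \eqref{eqn:lift}, the space $H^0(N\otimes F(-jD))$ lies in the image of $\mu$. By \eqref{eqn:koszul}, $\mu$ is surjective.
\end{proof}

Pull back the bundle of Claim \ref{clm:IT} by $c_A$ and use Proposition \ref{pro:bundle}(1). We find that $c_A^*\pi^*M\otimes\mcL^{c^2+c}$ is $\IT$. To apply Claim \ref{clm:reduction} with $r=c$ and $u=c^2+c$, we need
\[
k+1\leq m-\frac{m}{c+1}.
\]
Since $m\geq 4C$, we have $c+1>m/C-2\geq m/(2C)$. So the right hand side is greater than $m-2C\geq k+2C$. This proves (2) under the first bound.

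\medskip
\noindent{\bf Step 4.} Suppose now that $m>\gamma(k+2)$, and put $r=k+1$ and $u=mr$. Then $(k+1)u=mr^2$, so by Claim \ref{clm:reduction} it suffices to show that $r_A^*\pi^*M\otimes\mcL^u$ is $\IT$. As in \cite{LPP11}, we pull back the ideal of a point by difference maps.

Let $\Gamma\subset X\times A$ be the set of pairs $(\pi(rb),b)$. Its preimage $\Gamma'$ in $A\times A$ is the disjoint union of the subvarieties $\Gamma_g=d_g^{-1}(0)$ for $g\in G$, where
\[
d_g:A\times A\to A,\qquad d_g(a,b)=g(a)-rb.
\]
The sheaf $\mcI_0\otimes\mcL$ is GV, by Theorem \ref{thm:orbit} for the trivial group. By the K\"unneth formula, so is $(\mcI_0\otimes\mcL)\boxtimes\OO_A$. Let $p_1,p_2$ be the projections of $A\times A$. Since $(d_g,p_2)$ is an automorphism of the variety $A\times A$, the sheaf
\[
F_g=d_g^*(\mcI_0\otimes\mcL)=\mcI_{\Gamma_g}\otimes d_g^*\mcL
\]
is GV as well.

\begin{claim}
The line bundle $R=(\pi^*N\boxtimes\mcL^u)\otimes\bigotimes_{g\in G}d_g^*\mcL^{-1}$ is ample.
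\end{claim}

\begin{proof}
Put $s=m/\gamma>r+1$. As $g^*\mcL\cong\mcL$, the numerical class of $R$ is $\sum_{g\in G}(g\times\mathrm{id})^*\xi$, where
\[
\xi=s\,p_1^*\mcL+sr\,p_2^*\mcL-(p_1-rp_2)^*\mcL.
\]
By the theorem of the cube, there is a linear map from rational binary quadratic forms to numerical classes which sends $(ax+by)^2$ to $(ap_1+bp_2)^*\mcL$ for all integers $a,b$. A positive definite form is a positive combination of the squares of two independent integral linear forms, so its image is ample. The class $\xi$ is the image of
\[
(s-1)x^2+2rxy+(sr-r^2)y^2.
\]
This form is positive definite, since $s>1$ and its determinant is $rs(s-r-1)>0$.
\end{proof}

Because the $\Gamma_g$ are disjoint, no higher Tor sheaves appear when we tensor $R$ successively with the $F_g$. By Lemma \ref{lem:tensor},
\[
\mcI_{\Gamma'}\otimes(\pi^*N\boxtimes\mcL^u)\cong R\otimes\bigotimes_{g\in G}F_g
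\]
is $\IT$. Apply Lemma \ref{lem:descent} to $\pi\times\mathrm{id}$. It shows that $\mcI_\Gamma\otimes(N\boxtimes(\mcL^u\otimes P))$ has no higher cohomology, for every $P\in\Pic^0(A)$.

Finally, $N$ is globally generated and has no higher cohomology. So the derived push-forward of this last sheaf to $A$ is $r_A^*\pi^*M\otimes\mcL^u\otimes P$. Hence $r_A^*\pi^*M\otimes\mcL^u$ is $\IT$, as required.
\end{proof}

\begin{remark}
Let $X$ be the product of an elliptic curve $B$ and a hyperelliptic variety, and let $L$ have degree one on $B$. A line bundle of degree $k+1$ on $B$ is not $k$-jet ample, so (1) is sharp. Property $N_k$ implies that every subscheme of length $k+2$ imposes independent conditions \cite[Theorem 1.1]{EGHP05}. So it fails for $m\leq k+2$, and the coefficient of $k$ in the first bound of (2) cannot be lowered.
\end{remark}

\begin{corollary}\label{cor:final}
For every $n\geq1$ there is a constant $c(n)$ with the following property. Let $X=A/G$ be a hyperelliptic variety of dimension $n$, in any characteristic, and let $L$ be an ample line bundle on $X$.
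\begin{enumerate}
\item $K_X+mL$ is globally generated for $m\geq 2$ and very ample for $m\geq 3$. In particular, Fujita's conjecture holds for $X$.
\item $K_X+mL$ and $mL$ have property $N_k$ for $m\geq k+c(n)$.
\item If $(|G|-1)(k+2)<n$, then $K_X+mL$ has property $N_k$ for $m\geq n+k+2$, as Mukai's conjecture predicts.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $K_X\equiv 0$, part (1) follows from Theorem \ref{thm:main}(1). Under the hypothesis of (3) we have $n+k+2>|G|(k+2)$, so the second bound of Theorem \ref{thm:main}(2) applies.

For (2), divide $A$ by the subgroup of translations in $G$. We may then assume that taking linear parts embeds $G$ in the group automorphisms of $A$. Choose $\ell\in\{3,5\}$ different from the characteristic. By Serre's lemma \cite[\S 21]{Mum70}, a group automorphism of finite order which is trivial on $A[\ell]$ is the identity. Thus $|G|\leq|\mathrm{GL}_{2n}(\mathbb F_\ell)|\leq 5^{4n^2}$, and we may take $c(n)=4n(n+1)5^{4n^2}$.
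\end{proof}

\end{document}
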